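\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\textsf{#1}}}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\pd}{\mathsf{pd}}
\newcommand{\less}{\vartriangleleft}

\title{Lattices of acyclic pipe dreams via truncated non-inversion sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud proved that the increasing flips between the acyclic pipe dreams of a permutation~$\omega$ are the cover relations of a lattice quotient of the weak order interval~$[e,\omega]$.
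We give a short proof, based on a formula which reads each pipe of an acyclic pipe dream directly from any of its linear extensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Binary search tree insertion maps the weak order on permutations onto the Tamari lattice on binary trees.
The fiber of a tree is its set of linear extensions, the fibers are the classes of a lattice congruence (the sylvester congruence~\cite{HNT}), and the cover relations of the quotient are the rotations.

Pipe dreams~\cite{BB, KM} provide a much larger setting for these three facts.
A pipe dream is a family of paths, called pipes, which run from the west side to the north side of a triangle and meet in crossings and contacts.
The contacts define a directed graph on the pipes, so that one can speak of acyclic pipe dreams and of their linear extensions.
Rotations are replaced by flips, which move the crossing of two pipes to one of their contacts.
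Precise definitions are given in Section~\ref{sec:preliminaries}.
The purpose of this paper is to give a simpler proof of the main theorem of N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud in~\cite{BCCP}.

\begin{theoremA}[{\cite[Thms.~A, 3.2, 3.10 \& 3.15]{BCCP}}]
\label{thm:A}
Let~$\omega$ be any permutation.
\begin{enumerate}[(i)]
\item The weak order interval~$[e,\omega]$ is the disjoint union of the sets of linear extensions of the acyclic pipe dreams with exiting permutation~$\omega$.
\item These sets are the classes of a lattice congruence~$\equiv_\omega$ of~$[e,\omega]$.
\item The cover relations of~$[e,\omega]/{\equiv_\omega}$ are exactly the increasing flips between these pipe dreams.
\end{enumerate}
\end{theoremA}

The proof in~\cite{BCCP} studies how the contact graph changes under flips.
It obtains~(i) by propagation from the greedy and antigreedy pipe dreams of~\cite{PP}.
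For~(ii), it first shows that the classes are intervals, using a criterion of A.~Bj\"orner and M.~Wachs~\cite{BW}, and then that the projections to the ends of these intervals are order preserving, by an induction with five cases.
Part~(iii) needs a further geometric lemma on directed paths between two flipped pipes.
The pipe dreams which encode multitriangulations had been treated earlier by V.~Pilaud~\cite{Pilaud}, and N.~Cartier~\cite{Cartier} adapted the method of~\cite{BCCP} to more general shapes.

We replace these steps by one formula.
Let~$m_j$ be the number of letters smaller than~$j$ which precede~$j$ in~$\omega$, and let~$\pi$ be a linear extension of a pipe dream with exiting permutation~$\omega$.
Proposition~\ref{prop:formula} states that
\begin{quote}
\emph{the rows where the pipe~$j$ turns east are the~$m_j$ largest among the letters smaller than~$j$ which precede~$j$ in~$\pi$.}
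\end{quote}
In other words, the pipe dream is a truncation of the non-inversion set of~$\pi$.
Theorem~\ref{thm:A} then follows quickly:
\begin{itemize}
\item the formula shows that a permutation is a linear extension of at most one pipe dream, and we find this pipe dream by maximizing a weighted area (Section~\ref{subsec:linearExtensions}),
\item a count along a shortest chain of non-inversions shows that the truncation is compatible with meets, and transposition turns joins into meets (Section~\ref{subsec:congruence}),
\item as the formula treats each pipe separately, the pipes not involved in a flip stay fixed while we sort a linear extension of one pipe dream into a linear extension of the other, which forces the flip to be a cover relation (Section~\ref{subsec:quotient}).
\end{itemize}
We only quote two classical facts: the description of meets in the weak order, and the existence of a reduced pipe dream for each permutation.

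Several ingredients come from earlier work.
Lemma~\ref{lem:twoPipes}, the count in Lemma~\ref{lem:rows}, and Lemma~\ref{lem:quadrant} are versions of the elementary observations~\cite[Lems.~2.3, 2.4 \& 2.6]{BCCP}, and are proved again below.
The formula can be seen as a closed form of the insertion algorithm of~\cite{Pilaud} and~\cite[Sect.~4.2]{BCCP}, and is implicit in the count of free elbows in~\cite[Lem.~4.7]{BCCP}.
There, this algorithm comes after Theorem~\ref{thm:A} and plays no role in its proof.
Maximizing a weighted area amounts to selecting a vertex of the brick polytope of V.~Pilaud and F.~Santos~\cite{PS}, or of the brick polyhedron of D.~Jahn and C.~Stump~\cite{JS}.
Our truncated sets generalize the bracket vectors of S.~Huang and D.~Tamari~\cite{HT}.
For $\nu$-Tamari lattices, C.~Ceballos, A.~Padrol and C.~Sarmiento~\cite{CPS} compute meets by bracket vectors and joins by a reflection.
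A related encoding of all reduced pipe dreams, by the rows of their crossings, is studied by I.~Axelrod-Freed~\cite{AF}.
Our contribution is the direct proof of the formula and the deduction of Theorem~\ref{thm:A} from it.
We do not address the extensions to other shapes~\cite{Cartier} or to subword complexes~\cite[Sect.~5]{BCCP}.

\section{Preliminaries on permutations and pipe dreams}
\label{sec:preliminaries}

\subsection{Weak order}
\label{subsec:weakOrder}

We write permutations of~$[n] = \{1, \dots, n\}$ as words, and denote the identity by~$e$.
A pair~$(i,j)$ with~$i < j$ is a \defn{non-inversion} of~$\pi$ if~$i$ precedes~$j$ in~$\pi$, and an \defn{inversion} of~$\pi$ otherwise.
We set
\[
N_j(\pi) := \set{i < j}{i \text{ precedes } j \text{ in } \pi}.
\]
The \defn{weak order} is given by~$\pi \le \sigma$ if~$N_j(\pi) \supseteq N_j(\sigma)$ for all~$j \in [n]$.
Its cover relations are~$UijV < UjiV$, for letters~$i < j$ and words~$U,V$.
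The following description of its meets is classical (reversing the words gives the equivalent statement on inversions and joins).

\begin{proposition}[\cite{GR, Markowsky}]
\label{prop:meet}
The weak order is a lattice.
A pair~$i < j$ is a non-inversion of~$\pi \wedge \sigma$ if and only if there is a chain~$i = k_0 < \dots < k_p = j$ in which each step~$(k_{s-1}, k_s)$ is a non-inversion of~$\pi$ or of~$\sigma$.
\end{proposition}

Throughout the paper, $\omega$ is a permutation of~$[n]$ and~$m_j := |N_j(\omega)|$.

\subsection{Pipe dreams}
\label{subsec:pipeDreams}

We follow the conventions of~\cite{BCCP}.
Consider the boxes~$(r,c)$ with~$r, c \ge 1$ and~$r + c \le n+1$, where rows~$r$ are numbered from north to south and columns~$c$ from west to east.
A \defn{northwest elbow} joins the west and north sides of a box, and a \defn{southeast elbow} joins its south and east sides.
A \defn{pipe dream} has a single northwest elbow in each box of the antidiagonal~$r + c = n+1$, and in each other box either a \defn{crossing} (a horizontal and a vertical segment) or a \defn{contact} (both elbows).
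See Figure~\ref{fig:example}.
These pieces form~$n$ paths moving north and east.
The \defn{pipe~$j$} is the one which starts on the west side of row~$j$.
The \defn{exiting permutation} is~$\omega$ if each pipe~$j$ ends on top of column~$\omega^{-1}(j)$.
Let~$\Pi(\omega)$ be the set of pipe dreams with exiting permutation~$\omega$ which are \defn{reduced}, meaning that no two pipes cross twice, or equivalently that there are as many crossings as inversions of~$\omega$.
This set is never empty~\cite{BB}.

If two pipes of~$P \in \Pi(\omega)$ share both a contact and a crossing, a \defn{flip} exchanges the contents of these two boxes.
This swaps the portions of the two pipes between the two boxes and changes no other pipe.
It preserves the exiting permutation and the number of crossings, so that the result is again in~$\Pi(\omega)$.
The flip is \defn{increasing} if the pipes of~$P$ reach the contact before the crossing.

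The \defn{contact graph}~$P^\#$ has vertex set~$[n]$, and an arc~$i \to j$ for each contact whose northwest elbow belongs to the pipe~$i$ and whose southeast elbow belongs to the pipe~$j$.
We write~$i \less_P j$ if~$P^\#$ has a directed path from~$i$ to~$j$.
A \defn{linear extension} of~$P$ is a permutation in which~$i$ precedes~$j$ for each arc~$i \to j$ of~$P^\#$.
The set~$\Lin(P)$ of linear extensions is nonempty exactly when~$P^\#$ has no directed cycle.
We then call~$P$ \defn{acyclic}, and we let~$\Sigma(\omega)$ be the set of acyclic pipe dreams in~$\Pi(\omega)$.

\subsection{Crossing and elbow properties}
\label{subsec:properties}

We need three observations on a pipe dream~$P \in \Pi(\omega)$.

\begin{lemma}
\label{lem:twoPipes}
Two pipes~$i < j$ cross if and only if~$(i,j)$ is an inversion of~$\omega$, and~$j$ is then vertical at their crossing.
A contact between them gives the arc~$j \to i$ if they have already crossed, and the arc~$i \to j$ otherwise.
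\end{lemma}

\begin{proof}
The pipe~$i$ starts on the northwest side of the pipe~$j$.
They change sides exactly when they cross, which happens at most once.
Whenever they meet, the pipe which is on the northwest side arrives from the west.
\end{proof}

Let~$R_j(P)$ be the set of rows in which the pipe~$j$ has a southeast elbow.

\begin{lemma}
\label{lem:rows}
We have~$|R_j(P)| = m_j$, and the sets~$R_1(P), \dots, R_n(P)$ determine~$P$.
\end{lemma}

\begin{proof}
The pipe~$j$ enters each row~$r < j$ from the south, either in a southeast elbow or in a vertical crossing.
By Lemma~\ref{lem:twoPipes}, the latter happens~$j - 1 - m_j$ times, whence the first claim.
For the second, we rebuild~$P$ from south to north.
Once the rows below~$r$ are known, we know which pipe~$j$ enters a given box~$(r,c)$ with~$r + c \le n$ from the south, and this box is a contact if and only if~$r \in R_j(P)$.
\end{proof}

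\begin{lemma}
\label{lem:quadrant}
If a pipe~$i$ has an elbow in a box~$x$, and a pipe~$j \ne i$ visits a box~$y \ne x$ weakly southeast of~$x$, then~$i \less_P j$.
\end{lemma}

\begin{proof}
We use induction on the distance from~$x$ to the antidiagonal.
Since~$y$ exists, $x$ is not on the antidiagonal, so that it is a contact.
Let~$k$ be the pipe of its southeast elbow.
As~$i = k$ or~$i \to k$, we may assume that~$k \ne j$ and prove that~$k \less_P j$.

Consider the quadrant of all boxes weakly southeast of~$x$.
The pipe~$j$ enters it through the west side of a box~$u$ in the column of~$x$, and leaves it through the north side of a box~$v$ in the row of~$x$.
Both~$u$ and~$v$ differ from~$x$, as otherwise~$j$ would use the northwest elbow of~$x$ and miss~$y$.
If~$k$ has no elbow strictly between~$x$ and~$u$, then it uses the north side of~$u$, and thus crosses~$j$ in~$u$.
Likewise, if~$k$ has no elbow strictly between~$x$ and~$v$, then it crosses~$j$ in~$v$.
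Since~$P$ is reduced, $k$ has an elbow in one of these two ranges.
The induction hypothesis applies to this elbow and the box~$u$ or~$v$, and gives~$k \less_P j$.
\end{proof}

\subsection{Transposition}
\label{subsec:transposition}

Exchanging rows and columns is a bijection~$P \mapsto P^t$ from~$\Pi(\omega)$ to~$\Pi(\omega^{-1})$.
It preserves both types of elbows, and sends the pipe~$j$ of~$P$ to the pipe~$\omega^{-1}(j)$ of~$P^t$.

\begin{lemma}
\label{lem:transposition}
The map~$\pi \mapsto \omega^{-1}\pi$ sends~$\Lin(P)$ onto~$\Lin(P^t)$ for each~$P \in \Pi(\omega)$, and is an anti-isomorphism from~$[e,\omega]$ to~$[e,\omega^{-1}]$.
\end{lemma}

\begin{proof}
Renaming each letter~$j$ into~$\omega^{-1}(j)$ turns~$\pi$ into~$\omega^{-1}\pi$ and~$P^\#$ into~$(P^t)^\#$, which gives the first claim.
This renaming reverses the relative size of two letters exactly when they form an inversion of~$\omega$.
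Hence, for~$\pi \le \omega$, the inversions of~$\omega^{-1}\pi$ correspond to the inversions of~$\omega$ which are not inversions of~$\pi$.
The map is thus order reversing from~$[e,\omega]$ to~$[e,\omega^{-1}]$, and its inverse is the analogous map for~$\omega^{-1}$.
\end{proof}

\section{Lattice of acyclic pipe dreams}
\label{sec:lattice}

The three parts of Theorem~\ref{thm:A} are Theorems~\ref{thm:partition}, \ref{thm:congruence} and~\ref{thm:quotient} below.

\subsection{Linear extensions and truncated non-inversion sets}
\label{subsec:linearExtensions}

Our first goal is the following statement.

\begin{theorem}
\label{thm:partition}
The interval~$[e,\omega]$ is the disjoint union of the sets~$\Lin(P)$ for~$P \in \Sigma(\omega)$.
\end{theorem}

If~$\pi \le \omega$, then~$N_j(\pi)$ contains~$N_j(\omega)$ and thus has at least~$m_j$ elements.
This allows the following definition, illustrated in Figure~\ref{fig:example}.

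\begin{definition}
\label{def:truncated}
For~$\pi \in [e,\omega]$ and~$j \in [n]$, the \defn{truncated non-inversion set}~$T_j(\pi)$ consists of the~$m_j$ largest elements of~$N_j(\pi)$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65, baseline=(current bounding box.center), pipe/.style={thick, rounded corners=5pt}]
\draw[pipe] (0.5,-1) -- (1,-1) -- (1,-0.5);
\draw[pipe] (0.5,-2) -- (3,-2) -- (3,-1) -- (4,-1) -- (4,-0.5);
\draw[pipe, blue] (0.5,-3) -- (3,-3) -- (3,-2) -- (4,-2) -- (4,-1) -- (5,-1) -- (5,-0.5);
\draw[pipe] (0.5,-4) -- (1,-4) -- (1,-1) -- (3,-1) -- (3,-0.5);
\draw[pipe, red] (0.5,-5) -- (1,-5) -- (1,-4) -- (2,-4) -- (2,-0.5);
\foreach \x in {1,...,5} {\node at (0.1,-\x) {$\x$};}
\foreach \x/\y in {1/1, 2/5, 3/4, 4/2, 5/3} {\node at (\x,-0.1) {$\y$};}
\end{tikzpicture}
\qquad
$\begin{array}{c|c|c|c|c}
j & m_j & N_j(\pi) & T_j(\pi) & \text{southeast elbows} \\
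\hline
1 & 0 & \varnothing & \varnothing & \text{none} \\
2 & 1 & \{1\} & \{1\} & (1,3) \\
3 & 2 & \{1,2\} & \{1,2\} & (2,3), \ (1,4) \\
4 & 1 & \{1\} & \{1\} & (1,1) \\
5 & 1 & \{1,2,4\} & \{4\} & (4,1)
\end{array}$
\caption{The pipe dream of~$\Sigma(15423)$ with linear extension~$\pi = 14253$. Its other linear extensions are~$14235$ and~$14523$.}
\label{fig:example}
\end{figure}

\begin{example}
\label{exm:Tamari}
For~$\omega = 1 \, n \cdots 3 \, 2$, the interval~$[e,\omega]$ consists of the permutations starting with~$1$, and~$m_j = 1$ for all~$j \ge 2$.
Write~$T_j(\pi) = \{t_j\}$, and insert the letters of~$\pi$ other than~$1$ from left to right in a binary search tree.
The left subtree of~$j$ is then formed by the letters strictly between~$t_j$ and~$j$.
Up to conventions, $(t_2, \dots, t_n)$ is thus the bracket vector~\cite{HT} of this tree.
\end{example}

We now prove the formula announced in the introduction.

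\begin{proposition}
\label{prop:formula}
If~$P \in \Sigma(\omega)$ and~$\pi \in \Lin(P)$, then~$\pi \le \omega$ and~$R_j(P) = T_j(\pi)$ for all~$j \in [n]$.
\end{proposition}

\begin{proof}
Let~$r < j$, and let~$x$ and~$y$ be the boxes through which the pipes~$r$ and~$j$ leave row~$r$ northwards.
They are distinct, and~$x$ contains the first elbow of the pipe~$r$.
If~$y$ is west of~$x$, then~$j$ goes straight through row~$r$ and crosses the pipe~$r$, so that~$r \notin R_j(P)$ and~$r \notin N_j(\omega)$.
If~$y$ is east of~$x$, then~$r \less_P j$ by Lemma~\ref{lem:quadrant}, so that~$r \in N_j(\pi)$.
Therefore, $N_j(\pi)$ contains both~$N_j(\omega)$ and~$R_j(P)$.
In particular, $\pi \le \omega$.

Assume now that~$r$ is not in~$R_j(P)$ but is larger than some element of~$R_j(P)$.
Then~$j$ vertically crosses some pipe~$i$ in~$y$, and has an elbow due north of~$y$.
Hence~$j \less_P i$ by Lemma~\ref{lem:quadrant}.
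If we had~$i \ne r$, the pipe~$i$ would have an elbow due west of~$y$, and the same lemma would give~$i \less_P j$, although~$P$ is acyclic.
Thus~$j \less_P r$, so that~$r \notin N_j(\pi)$.

We have shown that~$R_j(P)$ consists of the largest elements of~$N_j(\pi)$, and it has~$m_j$ elements by Lemma~\ref{lem:rows}.
\end{proof}

\begin{lemma}
\label{lem:existence}
Each~$\pi \in [e,\omega]$ is a linear extension of some~$P \in \Pi(\omega)$.
\end{lemma}

\begin{proof}
Draw the pipes as polygonal paths through the centers of the boxes, and let~$a_k(P)$ be the area of the part of the shape northwest of the pipe~$k$.
Choose~$P \in \Pi(\omega)$ maximizing~$\sum_k \pi^{-1}(k) \, a_k(P)$, and suppose that some contact gives an arc~$i \to j$ with~$\pi^{-1}(i) > \pi^{-1}(j)$.
The pipes~$i$ and~$j$ cross, since otherwise Lemma~\ref{lem:twoPipes} gives~$i \in N_j(\omega) \subseteq N_j(\pi)$.
Between this contact and their crossing, $i$ runs northwest of~$j$, and they enclose an area~$a > 0$.
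The flip adds~$a$ to~$a_i(P)$ and subtracts~$a$ from~$a_j(P)$.
It thus increases the sum by~$a \big( \pi^{-1}(i) - \pi^{-1}(j) \big) > 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
The union of the sets~$\Lin(P)$ is~$[e,\omega]$ by Proposition~\ref{prop:formula} and Lemma~\ref{lem:existence}.
They are disjoint since any~$\pi \in \Lin(P)$ determines the sets~$R_j(P)$ by Proposition~\ref{prop:formula}, and these determine~$P$ by Lemma~\ref{lem:rows}.
\end{proof}

For~$\pi \in [e,\omega]$, let~$\pd(\pi)$ be the unique pipe dream of~$\Sigma(\omega)$ with linear extension~$\pi$.
Each of its pipes can be computed independently of the others.

\begin{corollary}
\label{coro:onePipe}
The path of the pipe~$j$ in~$\pd(\pi)$ determines, and is determined by, the~$m_j$ largest elements of~$N_j(\pi)$ and the~$m_j$ largest elements of~$N_{\omega^{-1}(j)}(\omega^{-1}\pi)$.
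In particular, it only depends on the set of letters which precede~$j$ in~$\pi$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:formula} applied to~$\pd(\pi)$ and to its transpose (Lemma~\ref{lem:transposition}), these two sets are the rows and the columns of the~$m_j$ southeast elbows of the pipe~$j$.
Along the pipe, these rows decrease and these columns increase, so that we know the southeast elbows.
Together with the endpoints, which are fixed by~$\omega$, they determine the path.
\end{proof}

\subsection{Pipe dream congruence}
\label{subsec:congruence}

For~$\pi, \pi' \in [e,\omega]$, write~$\pi \equiv_\omega \pi'$ when~$\pd(\pi) = \pd(\pi')$.
This is the \defn{pipe dream congruence} of~\cite{BCCP}.
By Proposition~\ref{prop:formula} and Lemma~\ref{lem:rows},
\begin{equation}
\label{eq:congruence}
\pi \equiv_\omega \pi' \quad \iff \quad T_j(\pi) = T_j(\pi') \text{ for all } j \in [n].
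\end{equation}
Recall that an equivalence relation~$\equiv$ on a lattice is a \defn{congruence} if~$x \equiv x'$ implies~$x \wedge y \equiv x' \wedge y$ and~$x \vee y \equiv x' \vee y$ for all~$y$.

\begin{theorem}
\label{thm:congruence}
The relation~$\equiv_\omega$ is a lattice congruence of~$[e,\omega]$.
\end{theorem}

The point is that the chains of Proposition~\ref{prop:meet} can be chosen to survive the truncation.

\begin{lemma}
\label{lem:chain}
Let~$\pi, \sigma \in [e,\omega]$ and~$i \in T_j(\pi \wedge \sigma)$.
Then there is a chain~$i = k_0 < \dots < k_p = j$ in which each step~$(a,b)$ satisfies~$a \in T_b(\pi) \cup T_b(\sigma)$.
\end{lemma}

\begin{proof}
Take a shortest chain from~$i$ to~$j$ whose steps are non-inversions of~$\pi$ or of~$\sigma$.
A non-inversion of~$\omega$ is a non-inversion of both~$\pi$ and~$\sigma$, so that such a step could be merged with any adjacent step.
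Hence, either~$p = 1$ or all steps are inversions of~$\omega$.

Consider a step~$(a,b)$, say with~$a \in N_b(\pi)$.
By the above, either~$b = j$ or~$j$ precedes~$b$ in~$\omega$.
In both cases, the elements of~$N_j(\omega)$ smaller than~$b$ belong to~$N_b(\omega)$.
Therefore, the set~$B := \set{k \in N_j(\omega)}{k \ge b}$ has at least~$m_j - m_b$ elements.
Moreover, as~$\pi \wedge \sigma \le \pi \le \omega$ and~$b$ weakly precedes~$j$ in~$\pi \wedge \sigma$, both~$B$ and~$T_b(\pi)$ are contained in~$N_j(\pi \wedge \sigma)$.

If~$a \notin T_b(\pi)$, then the~$m_b$ elements of~$T_b(\pi)$ lie strictly between~$a$ and~$b$.
Together with~$B$, they give at least~$m_j$ elements of~$N_j(\pi \wedge \sigma)$ larger than~$i$.
This contradicts~$i \in T_j(\pi \wedge \sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Let~$\pi, \pi', \sigma \in [e,\omega]$ with~$\pi \equiv_\omega \pi'$.
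By~\eqref{eq:congruence}, each step of the chain of Lemma~\ref{lem:chain} is a non-inversion of~$\pi'$ or of~$\sigma$.
Hence~$T_j(\pi \wedge \sigma) \subseteq N_j(\pi' \wedge \sigma)$, so that~$T_j(\pi \wedge \sigma)$ consists of the~$m_j$ largest elements of~$N_j(\pi \wedge \sigma) \cap N_j(\pi' \wedge \sigma)$.
This description is symmetric in~$\pi$ and~$\pi'$, and thus~$\pi \wedge \sigma \equiv_\omega \pi' \wedge \sigma$ by~\eqref{eq:congruence}.

By Lemma~\ref{lem:transposition}, the map~$\pi \mapsto \omega^{-1}\pi$ turns~$\equiv_\omega$ into~$\equiv_{\omega^{-1}}$ and joins into meets.
Compatibility with joins for~$\omega$ is therefore compatibility with meets for~$\omega^{-1}$, which we just proved.
\end{proof}

\subsection{Pipe dream quotient}
\label{subsec:quotient}

The \defn{quotient}~$L/{\equiv}$ of a finite lattice by a congruence is the lattice of classes, where~$X \le Y$ if~$x \le y$ for some~$x \in X$ and~$y \in Y$.
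As is well known,
\begin{equation}
\label{eq:covers}
Y \text{ covers } X \quad \iff \quad X \ne Y \text{ and some } y \in Y \text{ covers some } x \in X.
\end{equation}
Indeed, if~$Y$ covers~$X$, then a saturated chain from an element of~$X$ to an element of~$Y$ stays in~$X \cup Y$.
Conversely, if~$y$ covers~$x$ and the class of~$z$ lies between their classes, then~$z \equiv (x \vee z) \wedge y \in \{x,y\}$.

\begin{theorem}
\label{thm:quotient}
For~$P, P' \in \Sigma(\omega)$, the class~$\Lin(P')$ covers the class~$\Lin(P)$ in~$[e,\omega]/{\equiv_\omega}$ if and only if there is an increasing flip from~$P$ to~$P'$.
Thus~$P \mapsto \Lin(P)$ is an isomorphism from the graph of increasing flips on~$\Sigma(\omega)$ to the Hasse diagram of the lattice~$[e,\omega]/{\equiv_\omega}$.
\end{theorem}

We need two lemmas.
The first describes the acyclic pipe dreams which differ in only two pipes.

\begin{lemma}
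\label{lem:allButTwo}
Let~$\pi, \pi' \in [e,\omega]$ and~$i < j$, and assume that each pipe other than~$i$ and~$j$ has the same path in~$\pd(\pi)$ and~$\pd(\pi')$.
\begin{enumerate}[(i)]
\item If~$i$ and~$j$ appear in the same order in~$\pi$ and~$\pi'$, then~$\pd(\pi) = \pd(\pi')$.
\item If~$i$ precedes~$j$ in~$\pi$ and~$\pd(\pi) \ne \pd(\pi')$, there is an increasing flip from~$\pd(\pi)$ to~$\pd(\pi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two pipe dreams agree on the antidiagonal and on all boxes visited by the other pipes.
In both of them, the remaining boxes are those where~$i$ and~$j$ meet, and we order these boxes from southwest to northeast.
If~$(i,j)$ is a non-inversion of~$\omega$, they are all contacts, and~$\pd(\pi) = \pd(\pi')$.
Otherwise, each pipe dream has exactly one crossing among them.
By Lemma~\ref{lem:twoPipes}, it is in the last of these boxes if~$i$ precedes~$j$ in the linear extension, and in the first one if~$j$ precedes~$i$.
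Both claims follow.
\end{proof}

Say that a permutation~$\tau$ is \defn{between}~$\pi$ and~$\pi'$ if any two letters which appear in the same order in~$\pi$ and~$\pi'$ also appear in this order in~$\tau$.
Equivalently,
\begin{equation}
\label{eq:between}
N_k(\pi) \cap N_k(\pi') \subseteq N_k(\tau) \subseteq N_k(\pi) \cup N_k(\pi') \quad \text{for all } k \in [n].
\end{equation}

\begin{lemma}
\label{lem:between}
If~$\tau$ is between~$\pi, \pi' \in [e,\omega]$, then~$\tau \in [e,\omega]$, and any pipe~$k$ which has the same path in~$\pd(\pi)$ and~$\pd(\pi')$ also has this path in~$\pd(\tau)$.
\end{lemma}

\begin{proof}
The first inclusion of~\eqref{eq:between} gives~$\tau \le \omega$.
If~$N_k(\pi)$ and~$N_k(\pi')$ have the same~$m_k$ largest elements, these are also the~$m_k$ largest elements of their intersection and of their union, and thus of~$N_k(\tau)$.
The same argument applies to~$\omega^{-1}\tau$, which is between~$\omega^{-1}\pi$ and~$\omega^{-1}\pi'$.
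We conclude by Corollary~\ref{coro:onePipe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Assume that~$\Lin(P')$ covers~$\Lin(P)$.
By~\eqref{eq:covers}, there are~$UijV \in \Lin(P)$ and~$UjiV \in \Lin(P')$ with~$i < j$.
Each letter other than~$i$ and~$j$ is preceded by the same letters in these two permutations, so that its pipe has the same path in~$P$ and~$P'$ by Corollary~\ref{coro:onePipe}.
Lemma~\ref{lem:allButTwo}\,(ii) then gives an increasing flip from~$P$ to~$P'$.

Conversely, consider an increasing flip from~$P$ to~$P'$ involving the pipes~$i < j$, and choose any~$\pi \in \Lin(P)$ and~$\pi' \in \Lin(P')$.
By Lemma~\ref{lem:twoPipes}, $P^\#$ has an arc~$i \to j$ and~$(P')^\#$ has an arc~$j \to i$, so that~$i$ precedes~$j$ in~$\pi$ and follows~$j$ in~$\pi'$.
Sort~$\pi$ into~$\pi'$ by repeatedly exchanging two adjacent letters which appear in the opposite order in~$\pi'$.
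All permutations obtained on the way are between~$\pi$ and~$\pi'$, and one of the exchanges goes from~$\tau = UijV$ to~$\tau' = UjiV$.
By Lemma~\ref{lem:between}, $\tau$ and~$\tau'$ lie in~$[e,\omega]$, and each pipe other than~$i$ and~$j$ has the same path in~$P$, $P'$, $\pd(\tau)$ and~$\pd(\tau')$.
Lemma~\ref{lem:allButTwo}\,(i) now gives~$\pd(\tau) = P$ and~$\pd(\tau') = P'$.
As~$\tau'$ covers~$\tau$ and~$P \ne P'$, the class~$\Lin(P')$ covers the class~$\Lin(P)$ by~\eqref{eq:covers}.
\end{proof}

\end{document}
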